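\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}

\begin{document}
\title{A short route to the automorphism groups of the\\ $2$-adic ring $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $2$-adic ring $C^*$-algebra $\cQ_2$ is generated by a unitary $U$ and an isometry $S$.
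Aiello, Conti and Rossi proved that its endomorphisms fixing $U$ form a maximal abelian subgroup
of $\Aut(\cQ_2)$, topologically isomorphic with $C(\bT,\bT)$, and that $\Out(\cQ_2)$ is
uncountable and non-abelian. We give a short, elementary proof. The main step, that $C^*(U)$ is
maximal abelian, is reduced to computing one inner product in a representation where $U$ is
diagonal and its eigenvalues are simple and are not roots of unity. The assertions about
$\Out(\cQ_2)$ are read off from the seventh roots of unity. We also give brief proofs that
$C^*(S)'\cap\cQ_2$ is trivial, that the inclusion $\cO_2\subset\cQ_2$ is rigid and has no
conditional expectation, and that the diagonal $\cD_2$ is maximal abelian.
\end{abstract}

\tableofcontents

\section{Introduction}

The Cuntz algebras \cite{Cuntz77} are simple $C^*$-algebras whose automorphisms can often be
studied by direct computation. An early example is Cuntz's theorem that the automorphisms fixing
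the diagonal pointwise form a maximal abelian subgroup of $\Aut(\cO_n)$ \cite{Cuntz80}. A close
relative of $\cO_2$ is the $2$-adic ring $C^*$-algebra $\cQ_2$ of Larsen and Li \cite{LL}, defined
as the universal $C^*$-algebra on a unitary $U$ and an isometry $S$ subject to
\begin{equation}\label{rel}
SU=U^2S\qquad\text{and}\qquad SS^*+USS^*U^*=1 .
\end{equation}
The isometries $S_1\doteq US$ and $S_2\doteq S$ generate a copy of $\cO_2$ inside it.

In \cite{ACR}, Aiello, Conti and Rossi found a counterpart of Cuntz's theorem for $\cQ_2$. The
three statements they designate as their main results are the following.
\begin{enumerate}
\item The endomorphisms of $\cQ_2$ fixing $U$ are exactly the automorphisms given by
$S\mapsto f(U)S$ with $f\in C(\bT,\bT)$, and they form a topological group isomorphic with
$C(\bT,\bT)$.
\item This group is maximal abelian in $\Aut(\cQ_2)$.
\item The group $\Out(\cQ_2)$ is non-abelian. It is also uncountable.
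\end{enumerate}
Our purpose is to prove them more simply.

The difficulty lies in showing that $C^*(U)$ is maximal abelian in $\cQ_2$. The proof in
\cite{ACR}, and the shorter one in \cite[Section 3.1]{ACRS}, take place on $\ell_2(\bZ)$. They
identify the commutant of $U$ with the von Neumann algebra $W^*(U)$, invoke the existence of a
conditional expectation from $B(\ell_2(\bZ))$ onto $W^*(U)$ \cite{KS}, and then determine its
values on a spanning set by means of functional equations. One may instead realize $\cQ_2$ as an
Exel crossed product and apply Carlsen and Silvestrov's theorem on covering maps
\cite[Theorem 6]{CS}. Its proof uses a representation on $\ell_2(\bT\times\bZ)$ and an
approximation argument for the off-diagonal matrix entries at eventually periodic points. A third
route goes through the groupoid of the doubling map and the theory of Cartan subalgebras, see
\cite{Renault} and \cite[Proposition 6.1]{OY}; in that framework Komura has also generalized
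statement 2 \cite{Komura}.

Our proof needs no von Neumann algebras, conditional expectations or groupoids. We take the
representation on $\ell_2(\bT)$ of \cite[Proposition 3]{CS} and delete the roots of unity. As $U$
is diagonal with distinct eigenvalues, whatever commutes with it is diagonal. As no eventually
periodic points are left, a one-line computation shows that the diagonal of every element of
$\cQ_2$ is a continuous function. That is the whole argument. Representations on orbits with
trivial isotropy are a classical tool, and our contribution is to notice how little else is needed
here.

Once maximality is known, short proofs of statements 1 and 2 are available, and we claim no novelty
for ours. For the first we use the Cuntz--Takesaki unitary \cite{Cuntz80}, as Oyetunbi and Yang do
in \cite[Section 3.2]{OY}. For the second we start as in \cite{ACR} and finish by comparing spectra,
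a device that appears in \cite[Lemma 3.3]{Aiello}. For the third, \cite{ACR} follows the solutions
of a functional equation along two sequences of dyadic roots of unity to exhibit a discontinuity.
We replace this by a product of three numbers. This is the familiar periodic orbit obstruction to
being a coboundary \cite{Livsic}, whose fixed point case is already used in \cite{ACR}.

The paper is arranged as follows. Section \ref{SecFirst} introduces the monomials and the
representation, and Section \ref{SecMasa} proves that $C^*(U)$ is maximal abelian. Statements 1, 2
and 3 are Theorems \ref{Isom}, \ref{MaxAb} and \ref{NotAb} in Section \ref{SecAut}. Section
\ref{SecMore}, which the main proof does not use, treats the other results announced in the abstract
of \cite{ACR}.

Like \cite{ACR}, we use that $\cQ_2$ is simple \cite[Theorem 3.1]{LL}. This is the only result
quoted in Sections \ref{SecFirst}--\ref{SecAut}. It serves only to show that our representation is
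faithful and that the centre of $\cQ_2$ is trivial, and the Appendix proves both facts directly for
readers who prefer to quote nothing. Endomorphisms are unital $*$-homomorphisms, $\Aut(\cQ_2)$
carries the topology of pointwise norm convergence, and $C(\bT,\bT)$ carries that of uniform
convergence. We write $S^{*n}$ for $(S^*)^n$ and $\ad(v)$ for $x\mapsto vxv^*$.

\section{First results}\label{SecFirst}

\subsection{Monomials}

The relations \eqref{rel} give $SU^a=U^{2a}S$ for $a\in\bZ$, and $S^*US=0$. Hence $S^*U^aS$ is
$U^{a/2}$ for even $a$ and $0$ for odd $a$. Iterating,
\begin{equation}\label{compress}
S^{*n}U^aS^n=\begin{cases}U^{a/2^n}&\text{if $2^n$ divides $a$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
By a \emph{monomial} we mean an element $U^aS^mS^{*n}U^b$ with $a,b\in\bZ$ and $m,n\geq0$. The
following normal form is standard.

\begin{lemma}\label{Span}
The monomials span a dense subspace of $\cQ_2$.
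\end{lemma}
\begin{proof}
Their span contains $1$ and is stable under left multiplication by $U$, $U^*$ and $S$. It is also
stable under left multiplication by $S^*$: if $m\geq1$ use \eqref{compress} with $n=1$, and if
$m=0$ use $U^aS^{*n}=S^{*n}U^{2^na}$.
\end{proof}

\subsection{A representation in which $U$ is diagonal}

Let $X\subset\bT$ be the set of points that are not roots of unity. It is dense in $\bT$, and
$w\in X$ if and only if $w^2\in X$. On $\ell_2(X)$, with orthonormal basis $\{e_z:z\in X\}$, set
\[
Ue_z\doteq ze_z,\qquad Se_z\doteq\frac{e_w+e_{-w}}{\sqrt2}\quad\text{where }w^2=z .
\]
Then $SUe_z=zSe_z=U^2Se_z$. Moreover, $Se_z$ and $USe_z=w(e_w-e_{-w})/\sqrt2$ form an orthonormal
basis of the plane spanned by $e_w$ and $e_{-w}$, and $\ell_2(X)$ is the orthogonal sum of these
planes. So $S$ is an isometry and both relations \eqref{rel} hold.

The resulting representation is faithful because $\cQ_2$ is simple, and we regard $\cQ_2$ as acting
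on $\ell_2(X)$. The spectrum of $U$ is $\bT$, so $f\mapsto f(U)$ identifies $C(\bT)$ with $C^*(U)$.
Note that $S^*e_z=2^{-1/2}e_{z^2}$.

\section{The subalgebra generated by $U$}\label{SecMasa}

\begin{theorem}\label{Masa}
Every element of $\cQ_2$ that commutes with $U$ belongs to $C^*(U)$.
\end{theorem}
\begin{proof}
For $z\in X$ the points $z,z^2,z^4,\ldots$ are all distinct. Therefore
\begin{equation}\label{diag}
\langle U^aS^mS^{*n}U^be_z,e_z\rangle
=z^{a+b}\langle S^{*n}e_z,S^{*m}e_z\rangle
=\delta_{m,n}\,2^{-n}z^{a+b}.
\end{equation}
Let $x\in\cQ_2$. By \eqref{diag} and Lemma \ref{Span}, the function
$z\mapsto\langle xe_z,e_z\rangle$ is a uniform limit of Laurent polynomials on the dense set $X$,
so it extends to some $f\in C(\bT)$. If $x$ commutes with $U$, it preserves each eigenspace
$\bC e_z$ of $U$. Thus $xe_z=f(z)e_z$ for every $z\in X$, that is, $x=f(U)$.
\end{proof}

\section{Notable classes of automorphisms}\label{SecAut}

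\subsection{Endomorphisms $\alpha$ such that $\alpha(U)=U$}

For $f\in C(\bT,\bT)$ the pair $(U,f(U)S)$ satisfies \eqref{rel}, so there is an endomorphism
$\beta^f$ with $\beta^f(U)=U$ and $\beta^f(S)=f(U)S$. Since $\beta^f\circ\beta^g=\beta^{fg}$ and
$\beta^1=\mathrm{id}$, each $\beta^f$ is an automorphism. We write $\End_{C^*(U)}(\cQ_2)$ and
$\Aut_{C^*(U)}(\cQ_2)$ for the endomorphisms and the automorphisms fixing $U$.

\begin{theorem}\label{Isom}
We have
\[
\End_{C^*(U)}(\cQ_2)=\Aut_{C^*(U)}(\cQ_2)=\{\beta^f:f\in C(\bT,\bT)\},
\]
and $f\mapsto\beta^f$ is an isomorphism of topological groups.
\end{theorem}
\begin{proof}
Let $\alpha$ be an endomorphism fixing $U$, and put $s\doteq\alpha(S)$. Both $(S,US)$ and $(s,Us)$
are pairs of isometries whose range projections add up to $1$. Hence
\[
u\doteq sS^*+UsS^*U^*
\]
is a unitary with $uS=s$. Conjugation by $U$ exchanges its two summands, because
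$U^2sS^*U^{-2}=(sU)(SU)^*=sS^*$. By Theorem \ref{Masa}, $u=f(U)$ for some $f\in C(\bT,\bT)$, and so
$\alpha=\beta^f$.

For $\alpha=\beta^f$ the formula above gives back $u=f(U)$. Consequently
\[
\|\beta^f(S)-\beta^g(S)\|\leq\|f-g\|_\infty\leq2\,\|\beta^f(S)-\beta^g(S)\| .
\]
Since pointwise convergence of automorphisms can be tested on generators, $f\mapsto\beta^f$ is
injective and a homeomorphism onto its image.
\end{proof}

\begin{theorem}\label{MaxAb}
The group $\Aut_{C^*(U)}(\cQ_2)$ is maximal abelian in $\Aut(\cQ_2)$.
\end{theorem}
\begin{proof}
It is abelian by Theorem \ref{Isom}. Suppose that $\alpha\in\Aut(\cQ_2)$ commutes with all its
elements. Let $h$ be the real or the imaginary part of $U$, and put $v\doteq e^{ih}$. As $\ad(v)$
fixes $U$, we have $\ad(\alpha(v))=\alpha\circ\ad(v)\circ\alpha^{-1}=\ad(v)$. The centre of $\cQ_2$
is trivial, so $\alpha(v)=\lambda v$ for some $\lambda\in\bT$. Both $v$ and $\alpha(v)$ have as
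spectrum the arc $\{e^{it}:|t|\leq1\}$, which forces $\lambda=1$. Hence $\alpha$ fixes
$h=-i\log v$ for both choices of $h$, and $\alpha(U)=U$.
\end{proof}

\subsection{Outer automorphisms}

Let $\zeta\doteq e^{2\pi i/7}$, and consider the character of $C(\bT,\bT)$ given by
\[
I(f)\doteq f(\zeta)f(\zeta^2)f(\zeta^4).
\]

\begin{lemma}\label{Period}
If $\beta^f$ and $\beta^g$ have the same class in $\Out(\cQ_2)$, then $I(f)=I(g)$.
\end{lemma}
\begin{proof}
Write $\beta^{f\bar g}=\ad(v)$. The unitary $v$ commutes with $U$, so $v=k(U)$ with
$k\in C(\bT,\bT)$ by Theorem \ref{Masa}. Since $vSv^*=k(U)k(U^2)^*S$, Theorem \ref{Isom} gives
$(f\bar g)(z)=k(z)/k(z^2)$. As $\zeta^8=\zeta$, the product $I(f\bar g)$ telescopes to $1$.
\end{proof}

The pair $(U^*,S)$ also satisfies \eqref{rel}, so there is an automorphism $\sigma$ of order two
with $\sigma(U)=U^*$ and $\sigma(S)=S$. On generators one sees that
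$\sigma\circ\beta^f\circ\sigma=\beta^{\check f}$, where $\check f(z)\doteq f(\bar z)$.

\begin{theorem}\label{NotAb}
The group $\Out(\cQ_2)$ is uncountable and non-abelian.
\end{theorem}
\begin{proof}
For $\lambda\in\bT$ choose $f_\lambda\in C(\bT,\bT)$ equal to $\lambda$ at $\zeta$ and to $1$ at
the other seventh roots of unity. Then $I(f_\lambda)=\lambda$, while
\[
I(\check f_\lambda)=f_\lambda(\zeta^6)f_\lambda(\zeta^5)f_\lambda(\zeta^3)=1 .
\]
By Lemma \ref{Period} the classes of the $\beta^{f_\lambda}$ are pairwise distinct, and for
$\lambda\neq1$ they do not commute with the class of $\sigma$.
\end{proof}

This completes the proof of the three main statements.

\begin{remark}
The automorphism $\ad(U^*)\circ\sigma$ exchanges $S_1$ and $S_2$, and is the flip-flop of
\cite{ACR}. So, as in that paper, the non-commutativity is exhibited by the flip-flop and some
$\beta^f$.
\end{remark}

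\section{Further structure results}\label{SecMore}

\subsection{The commutant of $S$}

In \cite[Section 3.3]{ACR}, following \cite{MT}, compressions by powers of a generating isometry are
applied to each Fourier coefficient for the gauge action, and a uniqueness theorem for these
coefficients finishes the proof; see also \cite{ACRS,Fejer}. We keep the compressions but apply
them to the element itself. We use Coburn's theorem \cite{Coburn}: the $C^*$-algebra generated by a
non-unitary isometry is isomorphic with the one generated by the unilateral shift. The latter acts
irreducibly, so its centre is trivial.

\begin{theorem}\label{RelComm}
We have $C^*(S)'\cap\cQ_2=\bC1$.
\end{theorem}
\begin{proof}
Let $y=U^aS^mS^{*n}U^b$. By \eqref{compress}, for $k\geq m,n$ the element $S^{*k}yS^k$ is either
$0$ or $S^{*(k-m)}U^cS^{k-n}$, where the integer $c=a/2^m+b/2^n$ does not depend on $k$. If
$c\neq0$, it vanishes for large $k$, by \eqref{compress} again. In all cases
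$S^{*k}yS^k\in C^*(S)$ for large $k$, and the same then holds for any linear combination $y$ of
monomials.

If $x\in C^*(S)'\cap\cQ_2$, then $x=S^{*k}xS^k$, so $\|x-S^{*k}yS^k\|\leq\|x-y\|$. By Lemma
\ref{Span}, $x$ lies in $C^*(S)$. Being central there, it is a scalar.
\end{proof}

\begin{corollary}
The identity is the only endomorphism of $\cQ_2$ that fixes $\cO_2$ pointwise, and there is no
conditional expectation from $\cQ_2$ onto $\cO_2$.
\end{corollary}
\begin{proof}
A map $\Phi$ of either kind is a unital $\cO_2$-bimodule map. From $US_1U^*=S_2$ we get
$US_1=S_2U$ and $US_1^*=S_2^*U$, and these two identities remain true with $\Phi(U)$ in place of
$U$. Hence $\Phi(U)U^*$ commutes with $S_2$ and $S_2^*$, and is a scalar by Theorem \ref{RelComm}.
The scalar is $1$, since $\Phi(U)S_2=\Phi(S_1)=US_2$. Thus $\Phi(U)=U$, which proves the first
claim.

The second follows because $U\notin\cO_2$. Indeed, in the representation $Ue_k=e_{k+1}$,
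$Se_k=e_{2k}$ on $\ell_2(\bZ)$, the closed span of $\{e_k:k\geq0\}$ reduces $S_1$ and $S_2$ but not
$U$.
\end{proof}

\subsection{The diagonal subalgebra}

The diagonal $\cD_2\subset\cO_2$ is the closed span of the projections
$P_{a,n}\doteq U^aS^nS^{*n}U^{-a}$. The proof of Theorem \ref{Masa} applies to it too, with the
rational $2$-adic integers playing the part of the roots of unity.

\begin{theorem}
The subalgebra $\cD_2$ is maximal abelian in $\cQ_2$.
\end{theorem}
\begin{proof}
Let $Y$ be the set of irrational elements of the ring $\bZ_2$ of $2$-adic integers. The formulas
$Ue_y=e_{y+1}$ and $Se_y=e_{2y}$ represent $\cQ_2$ on $\ell_2(Y)$, faithfully by simplicity. Here
$P_{a,n}$ is multiplication by the indicator function of $a+2^n\bZ_2$. These functions separate
points, so every operator commuting with $\cD_2$ is diagonal.

The monomial $U^aS^mS^{*n}U^{-b}$ sends $e_{b+2^nt}$ to $e_{a+2^mt}$ for $t\in Y$, and kills the
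other basis vectors. As $t$ is irrational, $b+2^nt=a+2^mt$ only if $m=n$ and $a=b$. So the diagonal
part of a monomial is either $0$ or some $P_{a,n}$. By Lemma \ref{Span}, the diagonal part of every
element of $\cQ_2$ lies in $\cD_2$, and the claim follows.
\end{proof}

\appendix
\section{Doing without simplicity}

Here we verify the two consequences of simplicity used in Sections \ref{SecFirst}--\ref{SecAut}.
The first is proved by the usual gauge-averaging argument, which goes back to \cite{Cuntz77}. Let
$\pi$ denote the representation on $\ell_2(X)$.

\begin{proposition}
The representation $\pi$ is faithful, and the centre of $\cQ_2$ is trivial.
\end{proposition}
\begin{proof}
Let $\cB_n$ be the closed span of $\{U^aS^nS^{*n}U^b:a,b\in\bZ\}$, which is a $C^*$-algebra by
\eqref{compress}. The relations \eqref{rel} give $P_{j,n}=P_{j,n+1}+P_{j+2^n,n+1}$. It follows that
$\cB_n\subset\cB_{n+1}$, and that the isometries $V_j\doteq U^jS^n$, $0\leq j<2^n$, satisfy
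$\sum_jV_jV_j^*=1$. Also, $V_i^*\cB_nV_j\subset C^*(U)$ by \eqref{compress}. Now $\pi$ is injective
on $C^*(U)$, since $X$ is dense. Hence it is injective on each $\cB_n$, and so isometric on the
closure $\cB$ of their union.

Let $E$ be the average of the gauge automorphisms $U\mapsto U$, $S\mapsto\lambda S$ over
$\lambda\in\bT$. This is a faithful positive map which fixes the monomials with $m=n$ and kills the
others, so $E(\cQ_2)\subset\cB$. Write $z\sim w$ if $z^{2^k}=w^{2^k}$ for some $k\geq0$. The matrix
entry $\langle\pi(U^aS^mS^{*n}U^b)e_z,e_w\rangle$ vanishes unless $z^{2^n}=w^{2^m}$. When that
equality holds, $z\sim w$ if and only if $m=n$, because $z$ is not a root of unity. Thus the matrix
of $\pi(E(x))$ is obtained from that of $\pi(x)$ by replacing the entries with $z\not\sim w$ by
zero. This holds for monomials, and hence for all $x$. If $\pi(x)=0$, we get $\pi(E(x^*x))=0$, then
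$E(x^*x)=0$, and finally $x=0$.

Theorem \ref{Masa} is therefore available, and a central element has the form $f(U)$. From
$f(U)S=Sf(U)=f(U^2)S$ we get $f(w)=f(w^2)$ on $X$, and hence on $\bT$. So $f$ equals $f(1)$ on the
dense set of dyadic roots of unity, and is constant.
\end{proof}

\end{document}
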